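\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{A SHORT PROOF OF GLOBAL CLASSICAL SOLVABILITY FOR THE ``ONE AND ONE-HALF'' DIMENSIONAL VLASOV-MAXWELL-FOKKER-PLANCK SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pankavich and Schaeffer that the ``one and one-half'' dimensional Vlasov-Maxwell-Fokker-Planck system has a unique global classical solution for large data. A pathwise inequality for the stochastic characteristics produces a set of currents that is invariant under iteration on any given time interval. A single $L^2$ estimate then yields contraction, uniqueness, and the bounds on spatial derivatives.
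\end{abstract}

\section{Introduction}

Non-relativistic ions that move in their own electromagnetic field and collide with a background medium are modeled by the Vlasov-Maxwell-Fokker-Planck system. With one position variable $x\in\R$ and two momentum variables $v\in\R^2$, it reads
\begin{equation}\tag{VMFP}
\left\{\begin{gathered}
\partial_tf+v_1\partial_xf+K\cdot\nabla_vf=\Delta_vf,\qquad K=(E_1+v_2B,\ E_2-v_1B),\\
\rho=\int f\,dv-\phi,\qquad j=\int vf\,dv,\\
\partial_tE_2+\partial_xB=-j_2,\quad \partial_tB+\partial_xE_2=0,\quad
\partial_xE_1=\rho,\quad \partial_tE_1=-j_1.
\end{gathered}\right.
\end{equation}
The unknowns are the ion distribution $f(t,x,v)$ and the field $F(t,x)=(E_1,E_2,B)$, and $\phi(x)$ is a fixed background charge. The initial data are $f^0$ and $F^0=(E_1^0,E_2^0,B^0)$, where
\[
E_1^0(x)=\int_{-\infty}^x\Big(\int f^0(y,v)\,dv-\phi(y)\Big)\,dy.
\]

Glassey and Schaeffer \cite{GS} solved the relativistic collisionless problem in this geometry, and Michalowski and Pankavich \cite{MP} added a relativistic diffusion. Both works bound the fields by an energy estimate on light cones, which is unavailable when particle speeds are unbounded. In three dimensions the Vlasov-Maxwell-Fokker-Planck system has global classical solutions near a Maxwellian \cite{Chae,YY}. For (VMFP) with large data, global existence and uniqueness is due to Pankavich and Schaeffer \cite[Theorem 1.2]{PS}, whose proof is the only one we know of. Our purpose is to give a simpler one.

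Write $v_0=\sqrt{1+|v|^2}$. A solution on $[0,T]$ is called \emph{classical} if $f$ is continuous on $[0,T]\times\R^3$, its first derivatives and $\nabla_v^2f$ are continuous on $(0,T]\times\R^3$, and $F\in C^1([0,T]\times\R)$.

\begin{theorem}\label{main}
Let $k>3$ and $\delta\ge 2k+4$. Let $\phi\in C(\R)\cap L^1(\R)\cap L^2(\R)$ and $E_2^0,B^0\in C^1(\R)\cap H^1(\R)\cap L^1(\R)$. Let $f^0\ge0$ be continuous, with
\[
v_0^\delta f^0\in L^\infty(\R^3),\qquad v_0f^0\in L^1(\R^3),\qquad v_0^k\partial_xf^0\in L^2(\R^3).
\]
Then {\rm(VMFP)} has a classical solution with these data for all $t\ge0$. It satisfies $f\ge0$ and, for every $T>0$, $v_0^\delta f\in L^\infty([0,T]\times\R^3)$ and
\begin{equation}\label{class}
\sup_{0\le t\le T}\Big(\|v_0^{k+2}f(t)\|_2+\|v_0^k\partial_xf(t)\|_2+\|F(t)-F^0\|_{H^1}\Big)<\infty.
\end{equation}
On each interval $[0,T]$ it is the only classical solution with these data that satisfies \eqref{class}.
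\end{theorem}

Theorem 1.2 of \cite{PS}, with its parameters $a>8$ and $\varepsilon>0$, follows on taking $2k=a-2+\varepsilon$. Its hypotheses imply ours. (We read $\partial_xf^0$ as a weak derivative; a locally integrable derivative that exists everywhere is one.) The local solution of \cite{PS} satisfies \eqref{class}, so our solution extends it. The bound in \cite{PS} is stated for $\|F(t)\|_{H^1}$, which at $t=0$ presupposes $E_1^0\in L^2$. In that case $F^0\in H^1$ and the two bounds are equivalent. We do not need neutrality or finite energy. The separate local theorem of \cite{PS}, which has weaker hypotheses, is neither used nor reproved.

Three observations shorten the argument. First, the magnetic potential $A$ can be bounded without conservation of energy: $\|A\|_\infty$ controls $\|j_2\|_1$ linearly, and the time integral of $\|j_2\|_1$ controls $\|A\|_\infty$. A second linear loop links $\|B\|_\infty$ and $\|j_2\|_\infty$. Both loops come from one inequality, \eqref{path} below, and unlike the energy identity they hold for iterates. The solution is therefore a fixed point on an arbitrary interval $[0,T]$. This removes the local theory and continuation argument, together with the maximum principle, the momentum cutoff and the smoothing of $f^0$. Second, it is enough to contract in $L^2$. The same estimate, applied to a solution and its translate, bounds the $x$-derivatives, so no iterate is ever differentiated in $x$. Third, classical regularity follows from Young's inequality and the explicit Gaussian kernel, without the theory of equations with H\"older coefficients \cite{VO}.

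Several ingredients are borrowed. From \cite{PS} we take the use of the canonical momentum $v_2+A$ to control $v_2$ before the fields, the weighted $L^2$ estimate in which diffusion absorbs a $v$-derivative, and the repeated use of Young's inequality. Stochastic characteristics were used to bound densities for the Vlasov-Poisson-Fokker-Planck system by Pulvirenti and Simeoni \cite{PuS}, and for polynomially decaying data by Carrillo, Choi and Salem \cite{CCS}. Inequality \eqref{path} is a Brownian counterpart of the momentum support bounds for the collisionless system \cite{GPS}. A global fixed point construction for a related laser-plasma model appears in \cite{CL}. No result of these papers is assumed below.

In Section 2 we state four lemmas and deduce the theorem. The two that construct the solution are proved in Section 3, and the two on regularity in Section 4. The letter $C$ stands for constants that depend only on $T$, $k$, $\delta$ and the data, unless stated otherwise. At a fixed time, $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ are the $L^p$ norm and the $L^2$ inner product in the remaining variables.

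\section{Global Existence}

Fix any $T>0$, and put $Q=(0,T)\times\R^3$ and $M=\|f^0\|_1+\|\phi\|_1$. The function $\int f^0dv$ is continuous, bounded and integrable. Hence $F^0\in C^1\cap L^\infty$, $\partial_xF^0\in L^2$ and $|E_1^0|\le M$. For any field,
\[
|K|\le v_0|F|,\qquad \nabla_v\cdot K=0,\qquad v\cdot K=v\cdot E.
\]

We split (VMFP) into two linear problems. Let $L=\partial_t+v_1\partial_x-\Delta_v$. Given a field, we solve
\begin{equation}\label{lin}
\cV f:=Lf+\nabla_v\cdot(Kf)=0,\qquad f(0)=f^0,
\end{equation}
weakly, that is, against test functions in $C_c^\infty([0,T)\times\R^3)$. Given a current $j\in L^2((0,T)\times\R;\R^2)$, the three evolution equations for the field have the solution $F=F[j]$ defined by
\begin{equation}\label{field}
\begin{aligned}
E_1(t,x)&=E_1^0(x)-\int_0^tj_1(s,x)\,ds,\\
(E_2\pm B)(t,x)&=(E_2^0\pm B^0)(x\mp t)-\int_0^tj_2(s,x\mp(t-s))\,ds.
\end{aligned}
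\end{equation}
Note that $F-F^0\in C([0,T];L^2)$. For two currents and two sets of data,
\begin{equation}\label{fdiff}
\|(F-\tilde F)(t)\|_2^2\le C\|F^0-\tilde F^0\|_2^2+C\int_0^t\|j-\tilde j\|_2^2\,ds.
\end{equation}
Currents are in turn estimated by the Cauchy-Schwarz inequality:
\begin{equation}\label{cs}
\Big\|\int v\,h\,dv\Big\|_2\le C\|v_0^kh\|_2 .
\end{equation}

For $\lambda,\mu>0$, let $\cJ$ be the set of $j\in L^2((0,T)\times\R;\R^2)$ such that, for almost every $t$,
\[
\|E_1[j](t)\|_\infty\le M,\qquad \|j_2(t)\|_1\le\lambda e^{\lambda t},\qquad \|j_2(t)\|_\infty\le\mu e^{\mu t}.
\]
This set contains $0$. It is closed in $L^2$, as one sees from an almost everywhere convergent subsequence and Fatou's lemma. The first lemma says that it is invariant.

\begin{lemma}[Invariant set]\label{inv}
There are $\lambda$, $\mu$ and $C$ such that, for every $j\in\cJ$, the field $F=F[j]$ satisfies $|F|\le C$ and \eqref{lin} has a weak solution with
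\begin{equation}\label{decay}
0\le f\le Cv_0^{-\delta},\qquad \|v_0^{k+2}f(t)\|_2\le C\quad\text{for almost every }t.
\end{equation}
Its current $J=\int vf\,dv$ belongs to $\cJ$, and $\partial_xE_1[J]=\int f\,dv-\phi$. If $F$ and $\partial_xF$ are continuous on $[0,T]\times\R$, then $f$ is continuous on $[0,T]\times\R^3$.
\end{lemma}

The second lemma compares two solutions. Pointwise decay is required of only one of them.

\begin{lemma}[Stability]\label{stab}
Let $f,\tilde f$ be weak solutions of \eqref{lin} with bounded fields $F,\tilde F$ and possibly different data. Put $u=v_0^k(f-\tilde f)$. Assume that $u(0)$, $v_0u$ and $F-\tilde F$ are square integrable and that $v_0^\delta\tilde f$ is bounded. Then, for $t\in[0,T]$,
\begin{equation}\label{stab1}
\|u(t)\|_2^2+\int_0^t\|\nabla_vu\|_2^2\,ds\le C\|u(0)\|_2^2+C\int_0^t\|F-\tilde F\|_2^2\,ds.
\end{equation}
If moreover $F,\tilde F$ are obtained by \eqref{field} from the currents of $f,\tilde f$ and from data $F^0,\tilde F^0$, then
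\begin{equation}\label{stab2}
\|u(t)\|_2^2+\|(F-\tilde F)(t)\|_2^2+\int_0^t\|\nabla_vu\|_2^2\,ds\le C\big(\|u(0)\|_2^2+\|F^0-\tilde F^0\|_2^2\big).
\end{equation}
Here $C$ depends only on $T,k,\delta$ and on bounds for $|F|$ and $v_0^\delta|\tilde f|$.
\end{lemma}

The last two lemmas turn $L^2$ bounds into continuity. We write $C_0(\R)$ for the continuous functions vanishing at infinity, with the supremum norm.

\begin{lemma}[Smoothing of the current]\label{cur}
Let $f$ be a weak solution of \eqref{lin} with a bounded field $F$, and assume
\begin{equation}\label{H1}
v_0^kf,\ v_0^k\partial_xf,\ \partial_xF\in L^\infty((0,T);L^2),\qquad
v_0^k\nabla_vf,\ v_0^k\nabla_v\partial_xf\in L^2(Q).
\end{equation}
Then $\partial_x\int vf\,dv\in L^1((0,T);C_0(\R))$.
\end{lemma}

\begin{lemma}[Interior regularity]\label{int}
If $F$ is bounded, $u\in L^2_{\rm loc}(Q)$ and $\cV u\in L^\infty_{\rm loc}(Q)$, then $u$ and $\nabla_vu$ are continuous in $Q$.
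\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} By \eqref{stab1}, the solution in Lemma \ref{inv} is determined by $j$. Thus $j\mapsto J$ is a map of $\cJ$ into itself. By \eqref{cs}, \eqref{stab1} and \eqref{fdiff},
\[
\|(J-\tilde J)(t)\|_2^2\le C\int_0^t\|j-\tilde j\|_2^2\,ds.
\]
For $\nu>C$ the map is therefore a contraction in the norm $(\int_0^Te^{-\nu t}\|j(t)\|_2^2\,dt)^{1/2}$. Its fixed point gives a weak solution $(f,F)$ of all the equations of (VMFP) on $[0,T]$, with $F$ bounded and $f$ satisfying \eqref{decay}.

\emph{Uniqueness.} A classical solution satisfying \eqref{class} has a bounded field and satisfies \eqref{lin} and \eqref{field}. Apply \eqref{stab2}, with the solution just constructed in the role of $(\tilde f,\tilde F)$, to see that the two coincide. For the same reason the solutions constructed for different $T$ agree, and they define one solution for all $t\ge0$.

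\emph{Derivative bounds.} Apply \eqref{stab2} to $(f,F)$ and its translate by $\ell$ in $x$. The right side is at most
\[
C\ell^2\big(\|v_0^k\partial_xf^0\|_2^2+\|\partial_xF^0\|_2^2\big).
\]
Dividing by $\ell^2$ and letting $\ell\to0$ gives $v_0^k\partial_xf,\ \partial_xF\in L^\infty((0,T);L^2)$ and $\nabla_v(v_0^k\partial_xf)\in L^2(Q)$. Also, \eqref{stab1} with $\tilde f=0$ and $\tilde F=F$ gives $\nabla_v(v_0^kf)\in L^2(Q)$. Since $|\nabla_vv_0^k|\le kv_0^k$, we obtain \eqref{H1}.

\emph{Regularity.} By Lemma \ref{cur} and \eqref{field}, $\partial_xF$ is continuous on $[0,T]\times\R$. Since $F-F^0\in C([0,T];L^2)$, so is $F$. By Lemma \ref{inv}, $f$ is then continuous on $[0,T]\times\R^3$, and $\rho$ and $j$ are continuous by \eqref{decay}. The Maxwell equations show that $\partial_tF$ is continuous, so $F\in C^1([0,T]\times\R)$.

Now apply Lemma \ref{int} to the following identities in $\mathcal D'(Q)$, in order:
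\begin{gather*}
\cV f=0,\qquad \cV\partial_xf=-\partial_xK\cdot\nabla_vf,\\
\cV\partial_{v_1}f=B\,\partial_{v_2}f-\partial_xf,\qquad \cV\partial_{v_2}f=-B\,\partial_{v_1}f.
\end{gather*}
Each unknown is in $L^2(Q)$ by \eqref{H1}, and each right side is continuous by the preceding applications. Thus $\nabla_vf$, $\partial_xf$ and $\nabla_v^2f$ are continuous in $Q$, and by the equation so is $\partial_tf$. As $T$ is arbitrary, the solution is classical. Finally, \eqref{decay} and \eqref{H1} give the bound \eqref{class} for almost every $t$. It extends to every $t>0$ by continuity and Fatou's lemma, and it holds at $t=0$ by hypothesis.
\end{proof}

\section{Proofs of Lemmas and Estimates}

\begin{proof}[Proof of Lemma \ref{inv}]
Until $\lambda$ and $\mu$ are chosen, all constants are independent of them. For $j\in\cJ$, formula \eqref{field} gives
\begin{equation}\label{fb}
\begin{gathered}
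|E_1|\le M,\qquad \|(E_2,B)(t)\|_1\le Ce^{\lambda t},\qquad \|(E_2,B)(t)\|_\infty\le Ce^{\mu t},\\
\partial_tB+\partial_xE_2=0.
\end{gathered}
\end{equation}

Consider first any field that satisfies \eqref{fb} and for which $F$ and $\partial_xF$ are continuous. Put $A(t,x)=\int_{-\infty}^xB(t,y)\,dy$. The function $A(t)-A(0)+\int_0^tE_2\,ds$ is constant in $x$. The constant is zero, because the first two terms vanish at $-\infty$ and the third is integrable. Hence $A\in C^1$ and
\begin{equation}\label{A}
|A(t,x)|\le Ce^{\lambda t},\qquad \partial_tA+v_1\partial_xA=-E_2+v_1B=-K_2 .
\end{equation}

Let $W$ be a standard Brownian motion in $\R^2$. Define $\Phi_t(y,w)=(X(t),V(t))$ by
\[
X(t)=y+\int_0^tV_1\,ds,\qquad V(t)=w+\int_0^tK(s,X,V)\,ds+\sqrt2\,W(t).
\]
For each path of $W$ this is an ordinary differential equation for $(X,V-\sqrt2W)$. In the phase variables its vector field is $C^1$, divergence free and of at most linear growth. So $\Phi_t$ is a volume preserving diffeomorphism of $\R^3$, and $\Phi_t^{-1}(x,v)$ depends continuously on $(t,x,v)$ and on the path. Set
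\[
f(t,x,v)=\mathbb E\,f^0\big(\Phi_t^{-1}(x,v)\big).
\]
This function is nonnegative, and it is continuous on $[0,T]\times\R^3$ by dominated convergence. For bounded or nonnegative $\psi$, a change of variables gives
\begin{equation}\label{push}
\iint\psi\,f(t)\,dv\,dx=\iint\mathbb E\,\psi(X(t),V(t))\,f^0(y,w)\,dw\,dy.
\end{equation}
It\^o's formula for $\psi(t,X(t),V(t))$, with $\psi$ a test function, now shows that $f$ is a weak solution of \eqref{lin}.

Let $N=1+\max_{[0,T]}|W|$, which has finite moments of all orders, and let $w_0=\sqrt{1+|w|^2}$. By \eqref{A},
\[
V_2(t)+A(t,X(t))=w_2+A(0,y)+\sqrt2\,W_2(t),
\]
so $|V_2(t)|\le Ce^{\lambda t}Nw_0$. Inserting this and \eqref{fb} into $K_1=E_1+V_2B$ gives $|V_1(t)|\le Ce^{(\lambda+\mu)t}Nw_0$. Together these read
\begin{equation}\label{path}
1+e^{-\mu t}|V_1(t)|+|V_2(t)|\le Ce^{\lambda t}Nw_0 .
\end{equation}
We use \eqref{path} as a lower bound for $w_0$ in $f^0(y,w)\le Cw_0^{-\delta}$, and as an upper bound for $|V_2|$ in \eqref{push}. Taking also $\psi=1$ in \eqref{push}, we find
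\begin{equation}\label{three}
\begin{gathered}
0\le f(t,x,v)\le Ce^{\delta\lambda T}\big(1+e^{-\mu t}|v_1|+|v_2|\big)^{-\delta},\\
\|v_2f(t)\|_1\le Ce^{\lambda t},\qquad \|f(t)\|_1\le\|f^0\|_1 .
\end{gathered}
\end{equation}

If $F=F[j]$ lacks the continuity assumed above, convolve it in $x$ with a nonnegative mollifier. This preserves \eqref{fb}. Since $F-F^0\in C([0,T];L^2)$, it also makes $F$ and $\partial_xF$ continuous. The resulting solutions obey \eqref{three} uniformly, and the forces converge in $L^1$ on bounded sets. A weak-$*$ limit point $f$ in $L^\infty(Q)$ therefore solves \eqref{lin} and satisfies \eqref{three} for almost every $t$.

Multiply the first line of \eqref{three} by $|v_2|$ and integrate in $v$. The integral converges because $\delta>3$, and rescaling $v_1$ produces exactly one factor $e^{\mu t}$. Together with the second line, this gives a constant $C_1$, independent of $\lambda$ and $\mu$, such that
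\[
\|J_2(t)\|_1\le C_1e^{\lambda t},\qquad \|J_2(t)\|_\infty\le C_1e^{\delta\lambda T}e^{\mu t}.
\]
Choose $\lambda=C_1$ and then $\mu=C_1e^{\delta\lambda T}$. Now $J_2$ satisfies the two bounds in the definition of $\cJ$. With these values fixed, \eqref{fb} and \eqref{three} give $|F|\le C$ and $f\le Cv_0^{-\delta}$. Hence $v_0^{2k+4}f^2\le Cf$, which proves \eqref{decay}, and $J\in L^2$ by \eqref{cs}.

It remains to treat $E_1[J]$. The decay of $f$ allows us to integrate \eqref{lin} in $v$, which gives $\int f(t)\,dv=\int f^0dv-\partial_x\int_0^tJ_1\,ds$. This says that $\partial_xE_1[J]=\rho$, where $\rho=\int f\,dv-\phi$. So $E_1[J]-\int_{-\infty}^x\rho\,dy$ is constant in $x$. It is the sum of an $L^2$ function and a function vanishing at $-\infty$, so it is zero. Thus $|E_1[J]|\le\|\rho(t)\|_1\le M$, and $J\in\cJ$.
\end{proof}

The remaining proofs use standard facts about the free operator $L$. Its solution operator is given by Kolmogorov's formula \cite{Kol}:
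\begin{equation}\label{kernel}
\begin{gathered}
S(t)h(x,v)=\iint G_t\,h(y,w)\,dw\,dy,\\
G_t=\gamma_t(v-w)\,\kappa_t\big(x-y-\tfrac t2(v_1+w_1)\big),\\
\gamma_t(v)=(4\pi t)^{-1}e^{-|v|^2/(4t)},\qquad \kappa_t(x)=(\pi t^3/3)^{-1/2}e^{-3x^2/t^3}.
\end{gathered}
\end{equation}
We also need its energy identity (compare \cite[Appendix A]{Deg}), and we include the proof.

\begin{lemma}\label{free}
Let $u\in L^2(Q)$ be a weak solution of $Lu=g+\nabla_v\cdot h$, $u(0)=u^0$, where $g,h\in L^2(Q)$ and $u^0\in L^2(\R^3)$. Then $u\in C([0,T];L^2)$, $\nabla_vu\in L^2(Q)$, and
\[
\frac12\frac d{dt}\|u\|_2^2+\|\nabla_vu\|_2^2=\langle g,u\rangle-\langle h,\nabla_vu\rangle
\]
holds in time-integrated form. If $h=0$, then $u(t)=S(t)u^0+\int_0^tS(t-s)g(s)\,ds$.
\end{lemma}

\begin{proof}
For $u^0,g,h\in C_c^\infty$, Duhamel's formula gives a smooth, rapidly decreasing solution, and the identity follows by integration by parts. The identity bounds $u$ in $C([0,T];L^2)$ and $\nabla_vu$ in $L^2(Q)$ by the $L^2$ norms of $u^0,g,h$. By density, a solution with all the stated properties exists for general data. It is the only solution in $L^2(Q)$. Indeed, let $\hat u$ be the Fourier transform in $(x,v)$ of the difference of two solutions. Then $U=\hat u(t,\xi,\eta_1-t\xi,\eta_2)$ satisfies $\partial_tU=-((\eta_1-t\xi)^2+\eta_2^2)U$ and $U(0)=0$, so $U=0$.
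\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
Put $b=kv/v_0^2$ and $h=v_0^k(\tilde K-K)\tilde f$. Since $|h|\le Cv_0^{k+1-\delta}|F-\tilde F|$ and $\delta>k+2$,
\[
\|h(t)\|_2\le C\|(F-\tilde F)(t)\|_2 .
\]
Subtracting the two equations and multiplying by $v_0^k$ gives
\[
\partial_tu+v_1\partial_xu=(\nabla_v-b)\cdot(\nabla_vu-bu-Ku+h).
\]
Here $Ku\in L^2(Q)$, and $b\cdot\nabla_vu=\nabla_v\cdot(bu)-(\nabla_v\cdot b)u$ with $b$ and $\nabla_v\cdot b$ bounded. So Lemma \ref{free} applies and yields
\[
\frac12\frac d{dt}\|u\|_2^2=-\langle\nabla_vu+bu,\ \nabla_vu-bu-Ku+h\rangle .
\]
The unbounded part of $K$ drops out. First, $b\cdot K=b\cdot E$. Second, $2\langle\nabla_vu,Ku\rangle=\iint\nabla_v\cdot(Ku^2)\,dv\,dx=0$, since $Ku^2$ and its divergence are integrable. Therefore
\begin{align*}
\frac12\frac d{dt}\|u\|_2^2+\|\nabla_vu\|_2^2
&=\iint(|b|^2+b\cdot E)u^2\,dv\,dx-\langle\nabla_vu+bu,h\rangle\\
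&\le\frac12\|\nabla_vu\|_2^2+C\|u\|_2^2+C\|F-\tilde F\|_2^2 ,
\end{align*}
and Gronwall's inequality gives \eqref{stab1}. For \eqref{stab2}, add \eqref{fdiff} to \eqref{stab1}, use $\|j-\tilde j\|_2\le C\|u\|_2$ from \eqref{cs}, and apply Gronwall's inequality again.
\end{proof}

\section{Regularity}

Both regularity lemmas follow from Duhamel's formula and the scaling of \eqref{kernel}.

\begin{proof}[Proof of Lemma \ref{cur}]
With $m=v_0^{k-1}$ we have
\[
L(mf)=-mK\cdot\nabla_vf-2\nabla_vm\cdot\nabla_vf-(\Delta_vm)f.
\]
By \eqref{H1}, the functions $v_0^kf$ and $v_0^k\nabla_vf$ are square integrable in $(t,v)$ with values in $H^1(\R)$. Multiplication by a component of $F(t)$ is bounded on $H^1(\R)$, uniformly in $t$, because $F$ is bounded, $\partial_xF\in L^\infty((0,T);L^2)$ and $H^1(\R)\subset L^\infty(\R)$. Hence the $x$-derivative $g$ of the right side lies in $L^2(Q)$. By Lemma \ref{free}, $u=m\,\partial_xf$ satisfies
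\[
u(t)=S(t)(m\,\partial_xf^0)+\int_0^tS(t-s)g(s)\,ds.
\]

Convolution with $\kappa_t$ maps $L^2(\R)$ into $C_0(\R)$ with norm at most $\|\kappa_t\|_2=Ct^{-3/4}$. Thus
\[
\sup_x|S(t)h(x,v)|\le Ct^{-3/4}\int\gamma_t(v-w)\,\|h(\cdot,w)\|_{L^2(\R)}\,dw .
\]
Since $\|\gamma_t\|_1=1$, the operator $S(t)$ maps $L^2(\R^3)$ into $Y=L^2(\R^2;C_0(\R))$ with norm at most $Ct^{-3/4}$. This is integrable in $t$, so $u\in L^1((0,T);Y)$. Finally, $\partial_x\int vf\,dv=\int(v/m)\,u\,dv$, and $v/m\in L^2(\R^2)$ because $k>3$. The Cauchy-Schwarz inequality in $v$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{int}]
For $\chi\in C_c^\infty(Q)$,
\begin{equation}\label{loc}
L(\chi u)=\chi\,\cV u-\chi\nabla_v\cdot(Ku)+uL\chi-2\nabla_v\chi\cdot\nabla_vu .
\end{equation}
The right side has the form $g+\nabla_v\cdot h$ with $g,h\in L^2(Q)$, so $\nabla_vu\in L^2_{\rm loc}(Q)$ by Lemma \ref{free}. Since $\nabla_v\cdot(Ku)=K\cdot\nabla_vu$, the whole right side is then a function $g\in L^2(Q)$, and
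\begin{equation}\label{duh}
(\chi u)(t)=\int_0^tS(t-s)g(s)\,ds.
\end{equation}

Write $z=x-y-\frac t2(v_1+w_1)$. For $0<t\le T$, formula \eqref{kernel} gives
\[
G_t+|\nabla_vG_t|\le Ct^{-3}\exp\Big(-\frac{|v-w|^2}{8t}-\frac{z^2}{t^3}\Big).
\]
Raise the right side to the power $8/7$ and integrate either in $(x,v)$ or in $(y,w)$. The result is $Ct^{-24/7+5/2}=Ct^{-13/14}$, which is integrable on $(0,T)$. Young's inequality for integral operators, applied to \eqref{duh}, therefore gives
\begin{equation}\label{young}
\|\chi u\|_{L^r(Q)}+\|\nabla_v(\chi u)\|_{L^r(Q)}\le C\|g\|_{L^q(Q)},\qquad \frac1r=\frac1q-\frac18,\quad 2\le q\le8 .
\end{equation}

If $u,\nabla_vu\in L^q_{\rm loc}$, then $g\in L^q$ for every $\chi$ by \eqref{loc}, and so $u,\nabla_vu\in L^r_{\rm loc}$. Taking $q=2,\frac83,4$ in turn, we reach $g\in L^8$. Approximate $g$ in $L^8$ by functions in $C_c^\infty(Q)$, whose Duhamel integrals are smooth. The estimate \eqref{young} with $q=8$ and $r=\infty$, applied to the differences, shows that $\chi u$ and $\nabla_v(\chi u)$ are uniform limits of continuous functions. Since $\chi$ is arbitrary, the lemma follows.
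\end{proof}

\end{document}
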